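\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact Schmidt spectrum and entanglement crossover in the super-symmetric Lipkin-Meshkov-Glick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement of the super-symmetric ground state of $N$ spin 1/2 particles with an anti-ferromagnetic Lipkin-Meshkov-Glick (LMG) coupling is studied for arbitrary anisotropy $\gamma$. For every even $N$ and every partition, the reduced density matrix of a block is shown to commute with an LMG Hamiltonian of that block in an enhanced field. This gives the Schmidt vectors and an exact formula for the Schmidt coefficients. For the entropy a closed expression is derived whose error vanishes with growing size of the smaller block, uniformly in $N$ and $\gamma$. It contains the known isotropic and Gaussian limits. The change of scaling between them at $\gamma\sim1/N$ is an analytic crossover, which is governed by the Bessel function $I_0(N\tanh\gamma)$ and can be read off from the magnetization. The $N$-partite relative entropy of entanglement is determined for every even $N$ with an error of at most $\gamma$, and thus asymptotically exactly throughout the crossover.
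\end{abstract}

\maketitle

\section{Introduction}

Entanglement has become a standard diagnostic for the ground states of interacting systems. The quantity used most often is the entropy of a block of particles, whose growth with the block size distinguishes critical from noncritical spin chains \cite{Vidal2003}. Finer information is contained in the individual Schmidt coefficients and in multi-partite measures such as the relative entropy of entanglement \cite{Vedral2002}. For interacting particles these quantities can seldom be calculated.

The Lipkin-Meshkov-Glick (LMG) model \cite{Lipkin1965} is a natural testing ground. At its point of super-symmetry (SUSY) the ground state is known explicitly \cite{Unanyan2003}. It interpolates between a Dicke state at anisotropy $\gamma=0$ and a product state at $\gamma=\infty$, and it also occurs as the steady state of atoms in squeezed light \cite{Agarwal1990}. Unanyan, Ionescu and Fleischhauer \cite{UIF} found numerically that its block entropy changes from logarithmic growth to saturation near $\gamma=1/J$, where $J=N/2$ is the total spin, and asked whether this change has a physical signature. They also calculated the geometric measure of entanglement and observed that for $\gamma\neq0$ it underestimates the $N$-partite relative entropy of entanglement $E_N$, which remained undetermined.

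The two sides of this change are by now well understood. For Dicke states the Schmidt coefficients and the entropy are known \cite{Stockton2003,Popkov2005,Latorre2005}, and so is $E_N$ \cite{Wei2004}. For the anisotropic ferromagnetic model Barthel, Dusuel and Vidal obtained the entropy and its $1/N$ correction from a Holstein-Primakoff expansion \cite{Barthel2006,Vidal2007}, and the geometric measure was treated similarly in \cite{Orus2008}. Their leading, Gaussian formula depends only on the spin squeezing and the block fraction, and it carries over to the SUSY state at fixed $\gamma$. It diverges for $\gamma\to0$, however. Singular points of this kind are handled in those works by a scaling hypothesis, which gives exponents but no scaling functions. Rigorous results for general collective systems \cite{Kim2024,Kim2026} constrain the growth of the entropy but do not fix its value. To our knowledge neither the Schmidt decomposition at finite $N$ and $\gamma\neq0$, nor the entropy for $\gamma J\sim1$, nor $E_N$ in this region has been obtained. We derive all three.

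In Sec.~II the ground state is written as a polynomial and as a positive superposition of product states. In Sec.~III the first form gives the exact Schmidt coefficients, eq.~(\ref{schmidt}). The second leads to the main result, eq.~(\ref{main}), a single formula for the entropy with an error bound that is uniform in $N$ and $\gamma$. It also identifies the magnetization as the signature sought in \cite{UIF}. In Sec.~IV we determine the global entanglement up to an error $\gamma$, eq.~(\ref{ENmain}).

\section{Super-symmetric ground state and its representations}

Let $N=2J$ be even and let $\hat J_\mu$ be the components of the total spin. At the SUSY point the LMG Hamiltonian is
\begin{equation}
H=\alpha^2\hat J_x^2+\hat J_y^2+\alpha\hat J_z=\hat L^\dagger\hat L,
\qquad \hat L=\alpha\hat J_x-i\hat J_y,
\end{equation}
with $\alpha=\tanh\gamma$. Its ground state in the sector of maximum spin obeys $\hat L|\Psi\rangle=0$ and is \cite{Unanyan2003,UIF}
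\begin{equation}
|\Psi\rangle=P^{-1/2}e^{-\gamma\hat J_z}|m_y=0\rangle,
\qquad P=P_J(\cosh2\gamma),
\label{state}
\end{equation}
where $P_J$ is a Legendre polynomial. We take $0<\gamma<\infty$, treat $\gamma=0$ as a limit, and introduce the scaling variable
\begin{equation}
y=N\tanh\gamma .
\end{equation}
Logarithms are natural, $\langle\cdot\rangle$ refers to $|\Psi\rangle$, and all constants implied by $O(\cdot)$ are independent of $N$, $\gamma$ and the partition.

Symmetric states of $n$ spins can be identified with homogeneous polynomials of degree $n$. The monomial $u^{n-k}v^k/\sqrt{(n-k)!\,k!}$ stands for the normalized state with $k$ spins up. Then $\partial_u,\partial_v$ are the adjoints of $u,v$, and $\hat J_+=v\partial_u$, $\hat J_-=u\partial_v$, $2\hat J_z=v\partial_v-u\partial_u$. In this language
\begin{equation}
\Psi=\frac{q^J}{J!\sqrt P},\qquad q=\tfrac12\left(e^{\gamma}u^2+e^{-\gamma}v^2\right),
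\label{poly}
\end{equation}
and $\hat L=(e^\gamma u\partial_v-e^{-\gamma}v\partial_u)/(2\cosh\gamma)$.

The second representation uses the product states
\begin{equation*}
|\theta\rangle=\Bigl(\cos\tfrac\theta2\,|{\downarrow}\rangle+\sin\tfrac\theta2\,|{\uparrow}\rangle\Bigr)^{\otimes N},
\end{equation*}
which span the symmetric subspace. Since $N$ is even, their overlaps $\cos^N[(\theta-\theta')/2]$ are nonnegative. We abbreviate
\begin{equation*}
\oint=\int_0^{2\pi}\frac{d\theta}{2\pi},\quad
b_n(m)=\frac1{2^{n}}\binom{n}{\frac n2+m},\quad b=b_N(0),
\end{equation*}
and recall Wallis' inequalities $\pi J\le b^{-2}\le\pi(J+\frac12)$.

One has $\oint|\theta\rangle=\sqrt b\,|m_y=0\rangle$. Furthermore $e^{-\gamma\hat J_z}|\theta'\rangle=r^N|\theta\rangle$, where $\tan\frac\theta2=e^{-\gamma}\tan\frac{\theta'}2$, $r^{-2}=\cosh\gamma-\sinh\gamma\cos\theta$ and $d\theta'=r^2d\theta$. Hence
\begin{equation}
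|\Psi\rangle=\oint w|\theta\rangle,\quad
w=\frac{(\cosh\gamma-\sinh\gamma\cos\theta)^{-J-1}}{\sqrt{bP}} .
\label{super}
\end{equation}
From (\ref{poly}) one finds the overlap
\begin{equation*}
Q(\theta)=\langle\theta|\Psi\rangle=\sqrt{b/P}\,(\cosh\gamma+\sinh\gamma\cos\theta)^J .
\end{equation*}
The product $p=wQ$ obeys $\oint p=\langle\Psi|\Psi\rangle=1$ and is thus a probability density. This density and its relative entropy with respect to the uniform one,
\begin{equation}
p=\frac{(1+\alpha\cos\theta)^J}{P\cosh\gamma\,(1-\alpha\cos\theta)^{J+1}},
\quad \mathcal K=\oint p\ln p,
\label{pdef}
\end{equation}
will control the entanglement. Since
\begin{equation*}
\frac{bw}{Q}=\frac{(1+\sinh^2\gamma\sin^2\theta)^{-J}}{\cosh\gamma-\sinh\gamma\cos\theta}\le e^\gamma,
\end{equation*}
we have for all $\theta$
\begin{equation}
b\,w^2\le e^{\gamma}p,\qquad Q^2\ge e^{-\gamma}b\,p .
\label{wQ}
\end{equation}
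The magnetization $M=-\langle\hat J_z\rangle/J$ is also an average over $p$. Obtaining $\langle\theta|\hat J_z|\Psi\rangle$ from the $\gamma$-derivative of $\sqrt P\,Q$ gives
\begin{equation}
M=\oint p\,\frac{\alpha+\cos\theta}{1+\alpha\cos\theta},\quad
0\le M-\oint p\cos\theta\le2\alpha .
\label{mag}
\end{equation}

For small $\alpha$ we compare $p$ with the Boltzmann weight $p_y=e^{y\cos\theta}/I_0(y)$ of a classical planar spin, for which
\begin{align}
A(y)&=\oint p_y\cos\theta=I_1(y)/I_0(y),\notag\\
D(y)&=\oint p_y\ln p_y=yA(y)-\ln I_0(y).
\label{Ddef}
\end{align}
Let $\alpha\le1/2$, $c=\cos\theta$ and $y'=y(1+\alpha+2/N)$. Then
\begin{equation*}
y\le\frac{d\ln p}{dc}=\frac{y}{1-\alpha^2c^2}+\frac{\alpha}{1-\alpha c}\le y',
\end{equation*}
so that $p/p_y$ and $p_{y'}/p$ increase with $c$.

Suppose that two densities $p_1,p_2$ are such that $p_1$ and $p_2/p_1$ increase with $c$. Then $p_2\ge p_1$ at $\theta=0$, and $\oint p_2f\ge\oint p_1f$ for every increasing $f(c)$. In particular $\oint p_2\ln p_2\ge\oint p_2\ln p_1\ge\oint p_1\ln p_1$. Therefore $\mathcal K$, $\oint p\cos\theta$ and $\ln p(0)$ lie between their values for $p_y$ and for $p_{y'}$.

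The derivatives of these values with respect to $\ln y$ are $y^2A'$, $yA'$ and $y(1-A)$. They are bounded, because $1-A\simeq1/(2y)$ and $A'\simeq1/(2y^2)$ for large $y$. As $\ln(y'/y)\le(y+2)/N$, we obtain for $\alpha\le1/2$
\begin{align}
\mathcal K&=D(y)+O\bigl((1+y)/N\bigr),\label{KD}\\
A(y)\le M&\le A(y)+O\bigl((1+y)/N\bigr),\label{MA}\\
\ln p(0)&=y-\ln I_0(y)+O\bigl((1+y)/N\bigr).\label{p0}
\end{align}

\section{Bi-partite entanglement}

We now divide the system into blocks of $N_1$ and $N_2$ spins with $1\le N_1\le N_2$. Their spin operators are $\hat J_{1\mu}$ and $\hat J_{2\mu}$, and each block is restricted to its symmetric subspace. The eigenvalues of the reduced density matrix $\rho_1$ are the squared Schmidt coefficients $\lambda^2$, and the entropy of entanglement is $S=-\mathrm{tr}\,\rho_1\ln\rho_1$.

\subsection{Commuting Hamiltonian and exact Schmidt coefficients}

We first show that the Schmidt vectors are eigenstates of an LMG Hamiltonian. Define
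\begin{equation}
T(h)=\hat L^\dagger\hat L+\alpha h\hat J_z=\alpha^2\hat J_x^2+\hat J_y^2+\alpha(h+1)\hat J_z .
\end{equation}
Let $T_1$ be $T(N_2)$ acting on block 1, and $T_2$ be $T(N_1)$ acting on block 2. From $(\hat L_1+\hat L_2)|\Psi\rangle=0$ we get
\begin{align*}
(\hat L_1^\dagger\hat L_1-\hat L_2^\dagger\hat L_2)|\Psi\rangle
&=(\hat L_1\hat L_2^\dagger-\hat L_1^\dagger\hat L_2)|\Psi\rangle\\
&=2i\alpha(\hat J_{1x}\hat J_{2y}-\hat J_{1y}\hat J_{2x})|\Psi\rangle .
\end{align*}
On the triplet states of two spins $\mathbf s,\mathbf s'$ the operator $2i(s_xs_y'-s_ys_x')$ acts like $s_z'-s_z$. Summing over all pairs with one spin in each block turns the right hand side into $\alpha(N_1\hat J_{2z}-N_2\hat J_{1z})|\Psi\rangle$. Thus
\begin{equation}
T_1|\Psi\rangle=T_2|\Psi\rangle,\qquad [\rho_1,T_1]=0,
\label{commute}
\end{equation}
where the second relation follows from the first by a partial trace.

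Tridiagonal commuting operators are a known tool for the correlation matrices of free fermions \cite{Peschel2004,Crampe2019,Bernard2022}, and a classical relative is Whittaker's integral equation for Lam\'e functions \cite{WW}. Equation (\ref{commute}) provides such an operator for the many-body density matrix of an interacting system.

$T_1$ and $T_2$ conserve the parity of the number of up spins. In each parity sector they are real tridiagonal matrices with the nonvanishing off-diagonal part $-(\hat J_+^2+\hat J_-^2)/(4\cosh^2\gamma)$, so their eigenvalues in a sector are simple.

To relate the two spectra, note that $\hat Lq=0$, $\hat L^\dagger q=2uv\sinh\gamma$ and $2\hat J_zq=e^{-\gamma}v^2-e^\gamma u^2$. For $f$ of degree $n$, Euler's relation $nf=(u\partial_u+v\partial_v)f$ then gives $(\hat L^\dagger q)\hat Lf+\alpha n(\hat J_zq)f=2\alpha q\hat J_zf$. With the product rule this yields
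\begin{equation}
T(h)\,q^jf=q^j\,T(h+2j)f+j\alpha(h-n)(\hat J_zq)\,q^{j-1}f .
\label{shift}
\end{equation}
Let $\delta=(N_2-N_1)/2=J-N_1$, and let $W$ denote multiplication by $q^\delta$. For $h=n=N_1$ and $j=\delta$, eq.~(\ref{shift}) reads $T_2W=WT_1$. In each parity sector the spectrum of $T_2$ therefore consists of that of $T_1$ and of $\delta$ further levels $E_1^*,\dots,E_\delta^*$.

Now let $f(u,v)$ be a real eigenvector of $T_1$ with definite parity and eigenvalue $E$. Its partial scalar product with $|\Psi\rangle$ is $\binom{N}{N_1}^{-1/2}f(\partial_u,\partial_v)\Psi$, a rule which is easily checked on the states $|\theta\rangle$. By (\ref{commute}) this vector lies in the same one-dimensional eigenspace of $T_2$ as $Wf$. Hence
\begin{equation}
f(\partial_u,\partial_v)\,q^J=\kappa\,q^\delta f
\label{kappa}
\end{equation}
with some number $\kappa$. The vectors $q^\delta f$ are mutually orthogonal, so the Schmidt pairs are $f$ and $q^\delta f$, up to normalization.

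Up to multiples of $q^{\delta+1}$, the left hand side of (\ref{kappa}) equals $(J!/\delta!)\,q^\delta f(e^\gamma u,e^{-\gamma}v)$. Dividing by $q^\delta$ and inserting the zero $(u,v)=(1,ie^\gamma)$ of $q$ gives
\begin{equation*}
\kappa\,f(1,ie^\gamma)=(J!/\delta!)\,f(e^\gamma,i).
\end{equation*}
Here $f(1,ie^\gamma)\neq0$. Otherwise the real polynomial $f$ would equal $q^j\tilde f$ with $j\ge1$ and $\tilde f$ not divisible by $q$. Equation (\ref{shift}) for $\tilde f$, with $h=N_2>n$, would then force $q$ to divide $(\hat J_zq)\tilde f$. This is impossible, since $q$ and $\hat J_zq$ are coprime.

It remains to find the norm of $Wf$. The operator $WW^\dagger=q^\delta q(\partial_u,\partial_v)^\delta$ commutes with $T_2$ and is thus a polynomial in $T_2$ in each sector. Its outermost diagonal is $(\hat J_+^2/4)^\delta$, which fixes the degree $\delta$ and the leading coefficient. It also vanishes on the $\delta$ eigenvectors orthogonal to the range of $W$. Consequently
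\begin{equation*}
WW^\dagger=\cosh^{2\delta}\!\gamma\,\prod_{j=1}^{\delta}(E_j^*-T_2).
\end{equation*}
The eigenvalue of this operator on $Wf$ is $\|Wf\|^2/\|f\|^2$. Collecting all factors, the Schmidt coefficient belonging to $f$ is given by
\begin{equation}
\lambda^2=\frac{\cosh^{2\delta}\!\gamma}{\binom{N}{N_1}(\delta!)^2P}
\left|\frac{f(e^\gamma,i)}{f(1,ie^\gamma)}\right|^2\prod_{j=1}^{\delta}(E_j^*-E).
\label{schmidt}
\end{equation}
This is exact for all $N$, $N_1$ and $\gamma>0$. For equal blocks the last product is absent, and $\lambda$ is a simple product over the zeros of $f$. These zeros are the roots that appear in the Bethe ansatz solution of the LMG model \cite{Pan1999,Ribeiro2008}. For $N=2$, for example, the eigenvectors $f=u,v$ give $\lambda^2=e^{\pm2\gamma}/(2\cosh2\gamma)$, in agreement with (\ref{poly}).

\subsection{An inequality for positive superpositions}

To sum over the Schmidt spectrum we use the positivity of $w$ together with complex interpolation, a method familiar from entropic uncertainty relations \cite{Maassen1988} and trace inequalities \cite{Sutter2017}. Let $X,Y$ be Hermitian operators and $\chi(\theta)$ a real continuous function, and put
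\begin{equation}
F(z)=\oint w\,e^{z\chi}\,\langle\Psi|e^{zX}e^{zY}|\theta\rangle .
\end{equation}
$F$ is entire and bounded in the strip $0\le\mathrm{Re}\,z\le1$, and $F(0)=1$. Because $w>0$ and $\langle\theta|\theta'\rangle\ge0$, inserting phases into (\ref{super}) cannot increase the norm. Thus $|F(is)|\le1$ for real $s$.

If also $|F(1+is)|\le1$ for all real $s$, Hadamard's three-lines theorem gives $|F|\le1$ in the whole strip. The real number $F'(0)$ then cannot be positive, that is
\begin{equation}
\sup_s|F(1+is)|\le1\ \ \Rightarrow\ \ \langle X+Y\rangle+\oint p\,\chi\le0 .
\label{lemma}
\end{equation}

\subsection{Entropy of entanglement for arbitrary anisotropy}

Let $\tau=N_1/N$. The known limiting expressions are the entropy of a large Dicke state \cite{Popkov2005,Latorre2005},
\begin{equation*}
S_0=\frac12\ln\frac{\pi eN_1N_2}{2N},
\end{equation*}
and the Gaussian entropy \cite{Barthel2006}
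\begin{gather*}
S_G=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2,\\
\nu^2=1+\tau(1-\tau)(1-\alpha)^2/\alpha .
\end{gather*}
We will show that for all $2\le N_1\le N/2$ and all $\gamma>0$
\begin{equation}
\begin{gathered}
S=S_G+\frac12\ln\frac{2\pi y}{e}+\ln I_0(y)-y\frac{I_1(y)}{I_0(y)}+R,\\
R=O\Bigl(\sqrt{(\ln N_1)/N_1}\Bigr).
\end{gathered}
\label{main}
\end{equation}
This follows from two sharper estimates with overlapping ranges,
\begin{align}
R&=O\bigl((1+y)/N_1\bigr), && y\le N_1,\label{R1}\\
R&=O\bigl(\ln(N_1y)/y\bigr), && y\ge2,\label{R2}
\end{align}
used below and above $y=\max\{2,\sqrt{N_1\ln N_1}\}$, respectively.

\subsubsection{nearly isotropic spin coupling $y\le N_1$}

In this range $\alpha\le1/2$ and $\gamma\le2y/N$. Permutation symmetry gives for $i=1,2$
\begin{equation}
\langle\hat J_{i\mu}^2\rangle=\frac{N_1N_2}{4(N-1)}+\frac{N_i(N_i-1)}{N(N-1)}\langle\hat J_\mu^2\rangle .
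\label{moments}
\end{equation}

We begin with a lower bound on $S$. The matrix $\rho_1$ is invertible, since (\ref{state}) arises from the Dicke state by invertible local operators. With $B_i=b_{N_i}(\hat J_{iy})$ we choose in (\ref{lemma})
\begin{equation*}
X=\tfrac12\ln\rho_1,\quad Y=-\tfrac12\ln(B_1B_2),\quad\chi=-\ln w .
\end{equation*}
In the eigenbasis of $\hat J_{1y}$ and $\hat J_{2y}$, with suitable phases,
\begin{equation*}
\langle m_1,m_2|\theta\rangle=\sqrt{b_{N_1}(m_1)b_{N_2}(m_2)}\;e^{i(m_1+m_2)\theta}.
\end{equation*}
For $z=1+is$ the coefficient matrix of $e^{zY}\oint we^{z\chi}|\theta\rangle$ is therefore $\oint w^{-is}e^{i(m_1+m_2)\theta}$, up to phases of the rows and columns. This is a submatrix of the unitary operator of multiplication by $w^{-is}$, so its operator norm is at most 1. The coefficient matrix of $\langle\Psi|e^{zX}$ has trace norm $\sum\lambda^2=1$. Hence $|F(1+is)|\le1$, and (\ref{lemma}) and (\ref{wQ}) give
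\begin{align}
S&\ge-\langle\ln B_1B_2\rangle-2\oint p\ln w\notag\\
&\ge-\langle\ln B_1B_2\rangle+\ln b-\mathcal K-\gamma .
\label{low1}
\end{align}

The ratio $b_n(m)/b_n(m-1)$ equals $(1-x)/(1+x)$ with $x=(2m-1)/(n+1)$, which is at most $e^{-2x}$ for $x\ge0$. We multiply these ratios and bound the central term by Wallis' inequality, using $b_n(\frac12)=b_{n+1}(0)$ for odd $n$. The result is
\begin{equation*}
b_n(m)\le\sqrt{2/(\pi n)}\;e^{-2m^2/(n+1)} .
\end{equation*}
By (\ref{moments}), $\langle\hat J_{iy}^2\rangle\ge N_1N_2/(4N)$, and so
\begin{equation*}
-\langle\ln B_1B_2\rangle\ge\frac12\ln\frac{\pi^2N_1N_2}4+\frac12-O(1/N_1).
\end{equation*}
Inserting this and (\ref{KD}) into (\ref{low1}) yields
\begin{equation}
S\ge S_0-D(y)-O\bigl((1+y)/N_1\bigr).
\label{low}
\end{equation}

For the upper bound we compare $\rho_1$ with a thermal state of the commuting Hamiltonian $T_1$. As in \cite{Frank2012}, the Gibbs variational principle is combined with the Golden-Thompson inequality $\mathrm{tr}\,e^{U+V}\le\mathrm{tr}\,e^Ue^V$ for Hermitian $U,V$. Let
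\begin{equation*}
\beta=\frac{2N}{(N_1+1)(N_2+1)},\qquad Z=\mathrm{tr}\,e^{-\beta T_1}.
\end{equation*}
Positivity of the relative entropy means
\begin{equation}
S\bigl(\rho_1\|e^{-\beta T_1}/Z\bigr)=\beta\langle T_1\rangle+\ln Z-S\ge0 .
\label{gibbs}
\end{equation}
From (\ref{moments}), $\langle H\rangle=0$ and $\langle\hat J_{1z}\rangle=-N_1M/2$ we obtain
\begin{equation*}
\langle T_1\rangle=\frac{N_1N_2}{4(N-1)}\bigl(1+\alpha^2-2yM\bigr).
\end{equation*}
By (\ref{MA}), therefore, $\beta\langle T_1\rangle\le\frac12-yA(y)+O((1+y)/N_1)$.

Dropping the positive term $\alpha^2\hat J_{1x}^2$ can only increase $Z$. The Golden-Thompson inequality then gives, in the eigenbasis of $\hat J_{1y}$,
\begin{equation*}
Z\le\sum_me^{-\beta m^2}\langle m|e^{-\beta\alpha(N_2+1)\hat J_{1z}}|m\rangle .
\end{equation*}
In this basis $\hat J_{1z}$ connects only neighboring $m$, with matrix elements of modulus at most $(N_1+1)/4$. Those of the exponent are thus at most $y/2$. Counting closed paths bounds each diagonal element of the exponential by $\sum_k\binom{2k}{k}(y/2)^{2k}/(2k)!=I_0(y)$. Poisson summation gives $\sum_me^{-\beta m^2}\le\sqrt{\pi/\beta}\,[1+O(\beta)]$, where $\beta\le4/N_1$. Altogether
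\begin{equation}
\beta\langle T_1\rangle+\ln Z\le S_0-D(y)+O\bigl((1+y)/N_1\bigr).
\label{up}
\end{equation}

Equations (\ref{low})--(\ref{up}) prove both
\begin{equation}
S=\frac12\ln\frac{\pi eN_1N_2}{2N}-D(y)+O\Bigl(\frac{1+y}{N_1}\Bigr)
\label{cross}
\end{equation}
and
\begin{equation}
S\bigl(\rho_1\|e^{-\beta T_1}/Z\bigr)=O\bigl((1+y)/N_1\bigr).
\label{thermal}
\end{equation}
Finally, $S_G=\ln(e\nu/2)+O(\nu^{-2})$, and $\nu^2Ny/(N_1N_2)$ lies between $1$ and $1+2y/N_1$. Hence $S_G+\frac12\ln(2\pi y/e)=S_0+O(y/N_1)$, and (\ref{cross}) is equivalent to (\ref{R1}).

\subsubsection{anisotropic spin coupling $y\ge2$}

Here we need an error bound for the Gaussian approximation that is uniform in $\tau$ and $\gamma$. We regard the state $|n_1,n_2\rangle$ with $n_i$ up spins in block $i$ as a Fock state of two oscillators. Expanding (\ref{poly}) gives
\begin{equation*}
|\Psi\rangle=\sum_{k,n_1}\sqrt{\omega_k\,\eta_k(n_1)}\;|n_1,2k-n_1\rangle .
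\end{equation*}
The weights are $\omega_k\propto e^{-4\gamma k}a_ka_{J-k}$ with $a_k=\binom{2k}k4^{-k}$, and $\eta_k(n_1)=\binom{N_1}{n_1}\binom{N_2}{2k-n_1}/\binom N{2k}$ is hypergeometric.

Let $|\Psi_G\rangle$ be the same expression with $\omega^G_k=(1-e^{-4\gamma})^{1/2}e^{-4\gamma k}a_k$ for all $k\ge0$, and with the binomial distribution $\eta^G_k$ for $2k$ trials of probability $\tau$. This is a squeezed vacuum, with quadrature variances $\alpha^{\pm1}$ in vacuum units, behind a beam splitter of transmission $\tau$. Its first mode is Gaussian with variances $1-\tau+\tau\alpha^{\pm1}$, whose product is $\nu^2$. This mode therefore has entropy $S_G$, and its mean occupation is $\tau(1-\alpha)^2/(4\alpha)\le N_1$. Since $1-e^{-4\gamma}\ge\alpha$, the second moment of the negative binomial distribution $\omega^G$ satisfies
\begin{equation*}
\zeta\equiv\sum_k\frac{k^2}{J^2}\,\omega_k^G\le\frac{3}{4J^2(1-e^{-4\gamma})^2}\le\frac3{y^2}.
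\end{equation*}

We have $\omega_k\propto r_k\omega^G_k$, with $r_k=a_{J-k}/a_J$ for $k\le J$ and $r_k=0$ otherwise. For $k\le J/2$ the relation $a_{j-1}/a_j=2j/(2j-1)$ gives $1\le r_k\le e^{k/J}$. Thus $(\sqrt{r_k}-1)^2\le k^2/J^2$, which also holds trivially for $k>J$.

For $J/2<k\le J$ we use $(\sqrt{r_k}-1)^2\le r_k$. These $r_k$ sum to at most $\sum_{j<J}a_j/a_J=2J$. Moreover $\omega^G_k$ decreases with $k$, so that $\omega_k^Gk^3/3\le J^2\zeta$ and $\omega_k^G\le24\zeta/J$ in this range. Therefore
\begin{equation*}
\sum_k\omega_k^G(\sqrt{r_k}-1)^2\le49\,\zeta .
\end{equation*}
Normalizing a vector at most doubles its distance from a unit vector, whence $\|\sqrt\omega-\sqrt{\omega^G}\|\le14\sqrt\zeta$.

Stam \cite{Stam1978} showed that the relative entropy of the hypergeometric distribution for $n$ draws from $N$ objects, with respect to the corresponding binomial one, is at most $n(n-1)/[2(N-1)(N-n+1)]$. The relative entropy is an upper bound to $\|\sqrt{\eta_k}-\sqrt{\eta_k^G}\|^2$, which is thus at most $k^2/J^2$ for $k\le J/2$. For larger $k$ it is at most $2\le8k^2/J^2$, where we set $\eta_k=\eta_k^G$ for $k>J$. The triangle inequality now gives
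\begin{equation}
\|\Psi-\Psi_G\|\le(14+\sqrt8)\sqrt\zeta\le30/y .
\label{gauss}
\end{equation}

The trace distance of the reduced states obeys the same bound. According to Winter \cite{Winter2016}, the entropies of two oscillator states with mean occupations at most $N_1$ and trace distance at most $\epsilon\le1/2$ differ by no more than
\begin{equation*}
2\epsilon\bigl[1+\ln(1+N_1/\epsilon)\bigr]-\epsilon\ln\epsilon-(1-\epsilon)\ln(1-\epsilon).
\end{equation*}
For $y\ge60$ this gives $S-S_G=O(\ln(N_1y)/y)$. For $2\le y<60$ the same estimate holds because both entropies are at most $1+\ln(1+N_1)$. The asymptotic expansions of $I_0$ and $I_1$ give $D(y)=\frac12\ln(2\pi y/e)+O(1/y)$. This proves (\ref{R2}) and completes the derivation of (\ref{main}).

\subsubsection{the crossover at $\gamma\sim1/J$}

The change of scaling seen in \cite{UIF} is described by eq.~(\ref{cross}). At fixed $y\simeq2\gamma J$ the entropy lies below its isotropic value by $D(y)$, the same amount for all large blocks. One has $D\simeq y^2/4$ for $y\ll1$. For $y\gg1$ the logarithmic growth of $D$ cancels that of $S_0$, and
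\begin{equation*}
S\simeq\frac12\ln\frac{e^2\tau(1-\tau)}{4\gamma},\qquad N^{-1}\ll\gamma\ll\tau .
\end{equation*}
In this window the prefactor of $\ln\tau$, left as a function of $\gamma$ in \cite{UIF}, equals $1/2$.

The function $D$ is analytic on the real axis, so there is no sharp critical value of $\gamma$. The scale of the crossover is set by the nearest complex singularities, the zeros $y\approx\pm2.405\,i$ of $I_0$. Throughout the crossover, eq.~(\ref{thermal}) shows that the block is asymptotically in a thermal state of $T_1$ with temperature $N_1N_2/(2N)$. For $\gamma=0$ this reduces to a free rotor entanglement Hamiltonian, as is familiar from systems with a broken continuous symmetry \cite{Metlitski2011}.

The crossover has a simple physical signature. By (\ref{MA}) the spins polarize on the same scale, with $M\to A(y)=I_1(y)/I_0(y)$. Since $D'=yA'$, we find for $N_1\to\infty$ at fixed $y$
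\begin{equation}
S(\gamma=0)-S(\gamma)\ \longrightarrow\ \int_0^y\tilde y\,\frac{dM}{d\tilde y}\,d\tilde y .
\end{equation}
The loss of entanglement can thus be obtained by integrating the magnetization curve.

\section{Global entanglement}

The global entanglement is the relative entropy with respect to the closest mixture $\sigma$ of $N$-fold product states \cite{Vedral2002},
\begin{equation*}
E_N=\min_\sigma\bigl(-\langle\Psi|\ln\sigma|\Psi\rangle\bigr).
\end{equation*}
It is bounded from below by the geometric measure $E_G$, with equality for Dicke states \cite{Wei2004}. We now show that (\ref{lemma}) gives lower and upper bounds which stay close to each other for $\gamma\neq0$.

\subsection{Lower and upper bounds for the relative entropy}

Let $|\phi\rangle$ be any product state, not necessarily a symmetric one. The squared overlap of its $j$th factor with a factor of $|\theta\rangle$ is $[1+c_j\cos(\theta-\theta_j)]/2$, with some angle $\theta_j$ and $0\le c_j\le1$. H\"older's inequality gives
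\begin{equation}
\oint|\langle\phi|\theta\rangle|\le\prod_{j=1}^N\left[\oint\Bigl(\frac{1+c_j\cos\theta}2\Bigr)^{J}\right]^{1/N}\le b ,
\label{holder}
\end{equation}
because each integral is a polynomial in $c_j$ with nonnegative coefficients which equals $b$ at $c_j=1$.

For the lower bound let $\sigma$ be any separable state. It may be taken invertible, by admixing an arbitrarily small multiple of the identity. We choose $X=\frac12\ln\sigma$, $Y=0$ and $\chi=-\ln(bw)$. With $|\xi\rangle=\oint w^{-is}|\theta\rangle$, eq.~(\ref{holder}) implies
\begin{equation*}
|F(1+is)|^2\le b^{-2}\langle\xi|\sigma|\xi\rangle\le b^{-2}\max_\phi|\langle\phi|\xi\rangle|^2\le1 .
\end{equation*}
Thus (\ref{lemma}) gives $-\langle\ln\sigma\rangle\ge-2\oint p\ln(bw)$.

For the upper bound we take the separable state
\begin{equation}
\sigma_*=\oint p\,|\theta\rangle\langle\theta|
\label{sigmastar}
\end{equation}
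and work in the symmetric subspace, where it is invertible. We choose $X=-\frac12\ln\sigma_*$, $Y=0$ and $\chi=\ln Q$. With the unit vector $|\psi\rangle=\sigma_*^{is/2}|\Psi\rangle$, the Cauchy-Schwarz inequality gives
\begin{equation*}
|F(1+is)|^2\le\oint p\,\bigl|\langle\psi|\sigma_*^{-1/2}|\theta\rangle\bigr|^2=1 .
\end{equation*}
Now (\ref{lemma}) reads $-\langle\ln\sigma_*\rangle\le-2\oint p\ln Q$. Together,
\begin{equation}
-2\oint p\ln(bw)\le E_N\le-2\oint p\ln Q .
\label{sandwich}
\end{equation}

\subsection{Global entanglement of the SUSY state}

Inserting (\ref{wQ}) into (\ref{sandwich}) we obtain, for every even $N$ and every $\gamma$,
\begin{equation}
\left|\,E_N-\ln\frac{2^N}{\binom NJ}+\oint p\ln p\,\right|\le\gamma ,
\label{ENmain}
\end{equation}
with the explicit density (\ref{pdef}). The state (\ref{sigmastar}) attains the minimum to within $2\gamma$. At $\gamma=0$ this is the result of \cite{Wei2004}. For $\tanh\gamma\le1/2$, eq.~(\ref{KD}) turns it into
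\begin{equation}
E_N=\tfrac12\ln(\pi J)-D(y)+O(\gamma+1/N).
\label{ENscale}
\end{equation}
The error is $O(1/N)$ at fixed $y$. For $N^{-1}\ll\gamma\ll1$ the global entanglement saturates at $\frac12\ln[e/(4\gamma)]$.

Global and bi-partite entanglement are thus governed by the same function. By (\ref{cross}), for $y\le N_1$,
\begin{equation}
S-E_N=\tfrac12\ln\bigl[e\,\tau(1-\tau)\bigr]+O\bigl((1+y)/N_1\bigr).
\end{equation}

The geometric measure behaves differently. Its value found in \cite{UIF} is $E_G=-2\ln Q(0)=-\ln b-\ln p(0)+\gamma$. Equations (\ref{p0}) and (\ref{ENscale}) therefore give, for $\tanh\gamma\le1/2$,
\begin{equation}
E_N-E_G=y\left[1-\frac{I_1(y)}{I_0(y)}\right]+O(\gamma+1/N).
\end{equation}
The discrepancy noticed in \cite{UIF} opens linearly in $y$ and tends to $1/2$, or about $0.72$ bits, for $N^{-1}\ll\gamma\ll1$.

\section{Conclusions}

We have obtained the Schmidt decomposition of the super-symmetric LMG ground state for every even particle number and every partition. The Schmidt vectors are the eigenstates of an LMG Hamiltonian whose field is multiplied by one plus the number of traced-out spins. For large blocks the entropy is given by a single formula, uniformly in the system size and the anisotropy. The discontinuity of the thermodynamic limit at $\gamma=0$ is resolved into an analytic function of $N\tanh\gamma$. The same function governs the global entanglement and is fixed by the magnetization curve.

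Some questions remain open. We do not claim that the uniform error bound in (\ref{main}) is optimal. The result for $E_N$ becomes exact as $\gamma\to0$, whatever the value of $\gamma N$, but at fixed $\gamma$ it only confines $E_N$ to the interval (\ref{sandwich}). Finally, the derivation of that interval used nothing about the state except the positivity of $w$, so it may be useful for other collective spin states as well.

\end{document}
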